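# A nearest-point proof of the real convexity theorem for quasi-Hamiltonian actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Schaffhauser's real convexity theorem for group-valued moment maps. Fix a point in the interior of the alcove, and minimize the distance from it to the moment image of the real locus. A Hessian computation shows that the minimum is also a local minimum on the whole manifold, and an elementary connectedness argument shows that it is global. The same two steps prove that the moment image is a convex polytope. No earlier convexity theorem is used, and the involution need not reverse the 2-form.

## 1. Introduction

Let $U$ be a compact, connected, simply connected Lie group, with an invariant inner product on its Lie algebra $\mathfrak u$. Let $T$ be a maximal torus and $A\subset\mathfrak t$ a closed alcove, with interior $A^\circ$. Every $g\in U$ is conjugate to $e^{q(g)}$ for a unique $q(g)\in A$.

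Let $(M,\omega,\mu)$ be a connected quasi-Hamiltonian $U$-space [AMM] with proper moment map. Since $U$ is compact, so is $M$. Put
$$\varphi=q\circ\mu,\qquad \Delta=\varphi(M),\qquad Y=\mu^{-1}(\exp A).$$
The compact set $Y$ meets every orbit, and $\mu(M)\cap\exp A=\exp\Delta$.

**Theorem.**

**(a)** *Let $\tau$ be an involutive automorphism of $U$ such that $\tau^-(g)=\tau(g^{-1})$ fixes $T$ pointwise. Let $Q_0$ be the component of $1$ in $\operatorname{Fix}(\tau^-)$. Let $\beta$ be a smooth involution of $M$ with*
$$\beta(g\cdot x)=\tau(g)\cdot\beta(x),\qquad \mu\circ\beta=\tau^-\circ\mu .$$
*If $L$ is a connected component of $M^\beta$ and $\mu(L)$ meets $Q_0$, then*
$$\mu(L)\cap\exp A=\mu(M)\cap\exp A .$$

**(b)** *$\Delta$ is a convex polytope.*

This contains the main theorem of Schaffhauser [S2, Theorem 3.3], which also assumes $\beta^*\omega=-\omega$. Connectedness of $M$ is implicit in that statement. It is explicit in its proof and in the announcement [S1], and the disjoint union of two conjugacy classes shows that it is necessary.

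### Earlier work

For Hamiltonian actions, convexity is due to Atiyah [At], Guillemin–Sternberg [GS] and Kirwan [K]. The real versions are due to Duistermaat [D] and O'Shea–Sjamaar [OS]. For Kähler manifolds, Paradan [Pa] derived the O'Shea–Sjamaar theorem from the Kirwan–Ness stratification. Part (b) is due to Meinrenken–Woodward [MW] and Alekseev–Malkin–Meinrenken [AMM].

The only earlier proof of (a) that I know is Schaffhauser's. It constructs a connected symplectic cross-section over the principal face of $A$, and proves that the points lying over this face are dense both in $M$ and in $L$. It then applies the local normal form results and the local-to-global principle of Hilgert–Neeb–Plank [HNP]. This requires an exhaustion of the cross-section, whose moment map is not proper.

### What is new

The contribution is a proof that needs none of these steps and treats all faces of the alcove at once. It consists of two lemmas about one distance function. Its outside inputs are textbook facts on compact Lie groups and geodesics, linearization of compact group actions at a fixed point, and the Morse lemma with parameters. It uses no cross-sections, symplectic normal forms, gradient flows, stratifications or loop groups.

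The proof also needs fewer hypotheses. Write $\theta=\mu^{-1}d\mu$ and $\eta_M(x)=\frac{d}{ds}\big|_{0}e^{s\eta}\cdot x$. Equivariance of $\mu$ gives $\theta(\eta_M)=\operatorname{Ad}_\mu^{-1}\eta-\eta$. The only properties of $\omega$ that we use are
$$\iota(\eta_M)\omega=\tfrac12\langle\theta,\ \eta+\operatorname{Ad}_\mu^{-1}\eta\rangle\qquad(\eta\in\mathfrak u),\tag{Q1}$$
$$\ker\omega_x\cap\ker d_x\mu=0\qquad(x\in M).\tag{Q2}$$
The first is the moment map axiom. The second follows from the axiom $\ker\omega_x=\{\eta_M(x):\operatorname{Ad}_{\mu(x)}\eta=-\eta\}$, since $\theta(\eta_M(x))=-2\eta$ for such $\eta$. Neither the axiom on $d\omega$ nor the condition $\beta^*\omega=-\omega$ is needed.

Several ideas are borrowed. Nearest points and the squared norm of a shifted moment map come from Kirwan [K], and appear in the real setting in [Pa]. Deducing connectedness from even Morse indices is Atiyah's idea [At]. The halving of the index on the real locus is Duistermaat's [D]. Logarithms of $\mu$ are used in [AMM], and the last step of (b) is an argument of Phelps [Ph].

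## 2. Three classical facts about $U$

Give $U$ the bi-invariant metric. Normalize the roots $\alpha$ so that the walls of the alcoves are given by $\alpha\in\mathbb Z$. Fix $a\in A^\circ$, so that
$$\ker(\operatorname{Ad}_{e^a}-1)=\ker\operatorname{ad}a=\mathfrak t .$$

**(U1)** *The map $q:U\to A$ is continuous, and the centralizer of every element of $U$ is connected. The map $q\circ\exp:\mathfrak t\to A$ is the folding by the affine Weyl group, and so is 1-Lipschitz.*

See [B, §5].

**(U2)** *For all $\zeta\in\mathfrak u$ we have $|q(e^ae^\zeta)-a|\le|\zeta|$.*

*Proof.* Let $s\mapsto e^ae^{s\eta}$, $0\le s\le1$, be a shortest geodesic from $e^a$ to the conjugacy class of $e^ae^\zeta$. Then $|\eta|\le|\zeta|$. Conjugations are isometries, so this is a shortest path between the two conjugacy classes. It is therefore orthogonal to the class of $e^a$, which means that $\eta\in\mathfrak t$. By (U1),
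$$|q(e^ae^\zeta)-a|=|q(e^{a+\eta})-q(e^a)|\le|\eta| .\qquad\square$$

Now let $\tau$ be as in (a), and write $\tau$ also for its differential. It is $-1$ on $\mathfrak t$. It is an isometry, because an invariant inner product is determined by its restriction to $\mathfrak t$. Let $K$ be the identity component of $U^\tau$.

**(U3)** *Every $g\in Q_0$ is conjugate to $e^{q(g)}$ by an element of $K$.*

*Proof.* As a component of the fixed set of an isometry, $Q_0$ is compact and totally geodesic. So $g=e^\eta$ with $\tau\eta=-\eta$. After conjugating by $K$, we may assume that the function $k\mapsto\langle\operatorname{Ad}_k\eta,a\rangle$ on $K$ is maximal at $1$. Then $[\eta,a]\in\mathfrak k$ is orthogonal to $\mathfrak k$, so $\eta\in\mathfrak t$.

Thus $g$ and $e^{q(g)}$ are conjugate under the Weyl group, and it remains to realize each root reflection in $K$. The involution $\tau$ preserves each real root plane and anticommutes with $\operatorname{ad}a$, so it fixes a line in that plane. The one-parameter subgroup of $K$ generated by this line contains an element inducing the reflection. $\square$

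## 3. The distance function and its critical points

Keep $a\in A^\circ$ fixed, and consider the continuous $U$-invariant function
$$F=\tfrac12|\varphi-a|^2\quad\text{on }M .$$
It need not be smooth, but it has a smooth majorant that touches it along $Y$.

Indeed, $\exp$ is injective on the compact set $A-a$. It is a local diffeomorphism $\mathfrak u\to U$ at each point of this set, because $|\alpha|<1$ there for every root $\alpha$. Hence it maps a small $\varepsilon$-neighbourhood $B\subset\mathfrak u$ of $A-a$ diffeomorphically onto an open set. On the open set $X=\mu^{-1}(e^a\exp B)\supset Y$, define smooth maps $\zeta:X\to B$ and $f:X\to\mathbb R$ by
$$\mu=e^ae^{\zeta},\qquad f=\tfrac12|\zeta|^2 .$$
On $Y$ we have $\zeta=\varphi-a$. Together with (U2), this gives
$$f\ge F\ \text{ on }X,\qquad f=F\ \text{ on }Y.\tag{1}$$

The set $X$ is $T$-invariant and $\zeta$ is $T$-equivariant. In the situation of (a), $\beta$ preserves $X$ and $f$. This holds because
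$$\mu\circ\beta=e^{-\tau\zeta}e^a=e^a\exp(-\operatorname{Ad}_{e^{-a}}\tau\zeta),$$
and $-\operatorname{Ad}_{e^{-a}}\tau$ is a linear isometry fixing $\mathfrak t$ pointwise.

The formula $\theta=\frac{1-e^{-\operatorname{ad}\zeta}}{\operatorname{ad}\zeta}\,d\zeta$ shows that $\langle\theta,\eta\rangle=\langle d\zeta,\eta\rangle$ at any point where $\eta$ commutes with $\zeta$. In particular,
$$df=\langle\theta,\zeta\rangle .\tag{2}$$
Evaluating on $\eta_M$ and using $\operatorname{Ad}_\mu\zeta=\operatorname{Ad}_{e^a}\zeta$, we get
$$df(\eta_M)=\langle(\operatorname{Ad}_{e^a}-1)\zeta,\ \eta\rangle\qquad(\eta\in\mathfrak u).\tag{3}$$
Finally, for $y\in X$,
$$\eta\in\mathfrak t,\quad \eta_M(y)=0\quad\Longrightarrow\quad d_y\langle\zeta,\eta\rangle=0 .\tag{4}$$
Indeed, such an $\eta$ commutes with $\zeta(y)$ and is fixed by $\operatorname{Ad}_{\mu(y)}$. So at $y$ we have $d\langle\zeta,\eta\rangle=\langle\theta,\eta\rangle=\iota(\eta_M)\omega=0$, by (Q1).

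**Lemma 1.** *Let $x\in Y$ be a critical point of $f$, with Hessian $H$, and let $\xi=\zeta(x)\in\mathfrak t$.*

1. *We have $\xi_M(x)=0$.*
2. *If $x$ is not a local minimum of $f$, then $H$ is negative definite on some 2-plane.*
3. *If $x$ is not a local minimum of $f$ and $\beta(x)=x$, then $H(v,v)<0$ for some $v\in T_xM^\beta$.*

*Proof.* By (2) and (Q1),
$$df-\iota(\xi_M)\omega=\langle\theta,\rho\rangle,\qquad\text{where }\ \rho=\zeta-\tfrac12(\xi+\operatorname{Ad}_\mu^{-1}\xi).\tag{5}$$
Note that $\rho$ factors smoothly through $\mu$. Since $\mu(x)\in T$, we have $\rho(x)=0$ and $d\mu(\xi_M(x))=0$. Hence $\xi_M(x)\in\ker\omega_x\cap\ker d_x\mu$, and (Q2) gives assertion 1.

The torus $\overline{\exp\mathbb R\xi}$ therefore fixes $x$. Identify a neighbourhood of $x$ with a neighbourhood of $0$ in $T_xM$ so that this torus acts linearly, and write $\xi_M(v)=Dv$. The operator $D$ is skew for an invariant inner product, so
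$$T_xM=E\oplus N,\qquad E=\ker D,\quad N=\operatorname{im}D .$$
Invariance of $f$ and equivariance of $\zeta$ give
$$H(Dv,w)=-H(v,Dw),\qquad d_x\zeta(Dv)=[\xi,d_x\zeta(v)].\tag{6}$$
In particular $H(E,N)=0$ and $d_x\zeta(N)\subset\mathfrak t^\perp$.

*Step 1: $H$ is nondegenerate on $N$.* Let $v\in N$ satisfy $H(v,N)=0$, so that $H(v,\cdot)=0$. Differentiating (3) along $v$ gives $(\operatorname{Ad}_{e^a}-1)\,d_x\zeta(v)=0$. Thus $d_x\zeta(v)\in\mathfrak t\cap\mathfrak t^\perp=0$. It follows that $d_x\mu(v)=0$ and $d_x\rho(v)=0$, and by (6) that $d_x\mu(Dv)=0$. Differentiating (5) along $v$ now gives
$$\omega_x(Dv,\cdot)=H(v,\cdot)=0 .$$
By (Q2), $Dv=0$. Hence $v\in E\cap N=0$.

*Step 2: if $H$ is positive definite on $N$, then $x$ is a local minimum.* For small $y\in E$, the function $n\mapsto f(y+n)$ on $N$ is invariant under $e^{sD}$, so it is critical at $0$. By continuity of its Hessian, it is convex on a ball independent of $y$. So $f(y+n)\ge f(y)$ for small $y$ and $n$. By (4), $\langle\zeta(y),\xi\rangle=|\xi|^2$ for small $y\in E$. Hence $|\zeta(y)|\ge|\xi|$, that is, $f(y)\ge f(x)$.

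*Step 3: conclusion.* Suppose $x$ is not a local minimum. By Steps 1 and 2, $H(v,v)<0$ for some $v\in N$. The operator $J=D(-D^2)^{-1/2}$ on $N$ is an odd polynomial in $D$, and $J^2=-1$. So (6) gives
$$H(w,Jw)=0,\qquad H(Jw,Jw)=H(w,w)\qquad(w\in N).$$
Thus $H$ is negative definite on the plane spanned by $v$ and $Jv$. This proves assertion 2.

If $\beta(x)=x$, then $d_x\beta$ preserves $H$. It anticommutes with $D$, because $\tau\xi=-\xi$, and hence with $J$. So $J$ exchanges the two eigenspaces of $d_x\beta$ on $N$, and these are $H$-orthogonal. Write $v=v_1+Jv_2$ with $v_1,v_2\in N\cap T_xM^\beta$. Then
$$H(v_1,v_1)+H(v_2,v_2)=H(v,v)<0,$$
which proves assertion 3. $\square$

## 4. Local minima are global

**Lemma 2.** *Every nonempty sublevel set $M_c=\{F\le c\}$ is connected. If $x\in Y$ is a local minimum of $f$, then $F(x)=\min_MF$.*

*Proof.* *Step 1. Suppose $x\in Y$ is not a local minimum of $f$, and let $c=f(x)$. Then $x$ has an open neighbourhood $V\subset X$ such that $V^-=V\cap\{f<c\}$ is connected and dense in $V\cap\{f\le c\}$.*

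If $d_xf\ne0$, use $f$ as a coordinate. Otherwise the Hessian is negative definite on a 2-plane, by Lemma 1. The Morse lemma with parameters [H, Appendix C.6] then gives coordinates $(u,z)\in\mathbb R^{\dim M-2}\times\mathbb R^2$, centred at $x$, in which
$$f=c+h(u)-|z|^2,\qquad h(0)=0 .$$
Take $V=\{|u|<\delta,\ |z|<2r\}$, with $r$ small and $\delta$ so small that $h<r^2$ on $V$. Each slice $u=\mathrm{const}$ of $V^-$ is a disc, a punctured disc or an annulus. It is dense in the corresponding slice of $V\cap\{f\le c\}$, and it meets the connected set $\{|u|<\delta,\ |z|=r\}\subset V^-$. This proves Step 1.

*Step 2. Let $\Omega$ be a component of the open set $\{F<c\}$. Then $\overline\Omega$ is a component of $M_c$, and every point of $\overline\Omega\cap Y$ is a limit of points where $f<c$.*

Put
$$Y_c=Y\cap M_c,\qquad P=Y\cap\overline{\Omega\cap\{f<c\}} .$$
The set $P$ is closed, and by (1) we have $\Omega\cap Y\subset P\subset\overline\Omega\cap Y\subset Y_c$. We claim that $P$ is open in $Y_c$. Let $x\in P$.

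- If $F(x)<c$, then $x\in\Omega$, and $\Omega\cap Y\subset P$ is a neighbourhood of $x$ in $Y_c$.
- If $F(x)=c$, then $f(x)=c$ and $x$ is not a local minimum of $f$. Take $V$ from Step 1. The connected set $V^-$ meets $\Omega$ and lies in $\{F<c\}$ by (1), so $V^-\subset\Omega$. By density, $V\cap Y_c\subset P$.

This proves the claim.

The orbit of a point $x\in Y$ meets $Y$ in the orbit of $x$ under the centralizer of $\mu(x)$. This set is connected by (U1), so it cannot meet both $P$ and $Y_c\setminus P$. Therefore $M_c$ is the disjoint union of the compact sets $U\cdot P$ and $U\cdot(Y_c\setminus P)$.

Since $U$ is connected, $\Omega$ is $U$-invariant. Hence $\Omega\subset U\cdot P\subset\overline\Omega$, and so $U\cdot P=\overline\Omega$. Thus the connected set $\overline\Omega$ is open and closed in $M_c$, and $\overline\Omega\cap Y=P$. This proves Step 2.

*Step 3: conclusion.* Let $y,y'\in M_b$. For $t\ge b$, let $C_t$ be the component of $y$ in $M_t$. Since $M$ is compact and connected,
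$$c=\inf\{t\ge b:\ y'\in C_t\}$$
is finite. The set $\bigcap_{t>c}C_t\subset M_c$ is a nested intersection of compact connected sets, so it is connected. Hence $y'\in C_c$.

Suppose $c>b$, and let $\Omega$ be the component of $y$ in $\{F<c\}$. By Step 2, $y'\in\overline\Omega$. Since $F(y')<c$, in fact $y'\in\Omega$. A path from $y$ to $y'$ in the connected open set $\Omega$ lies in $M_t$ for some $t\in[b,c)$, contradicting the definition of $c$. So $c=b$, and $M_b$ is connected.

Finally, let $x\in Y$ with $c=F(x)>\min_M F$, and let $\Omega$ be any component of $\{F<c\}$. Since $M_c$ is connected, Step 2 gives $x\in\overline\Omega\cap Y$. So $x$ is a limit of points where $f<c=f(x)$, and is not a local minimum of $f$. $\square$

## 5. Proof of part (a)

The component $L$ is a compact submanifold of $M$. It is $K$-invariant, because $K$ is connected and preserves $M^\beta$. The connected set $\mu(L)\subset\operatorname{Fix}(\tau^-)$ meets $Q_0$, so it lies in $Q_0$. By (U3), every $K$-orbit in $L$ meets $Y$. Hence $\mu(L)\cap\exp A=\exp\varphi(L)$, and we must show that $\varphi(L)=\Delta$.

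Fix $a\in A^\circ$ and let $x$ minimize $F$ on $L$. Moving $x$ by $K$, we may assume that $x\in Y$. By (1), $x$ also minimizes $f$ on $L\cap X$. So $d_xf$ vanishes on $T_xL$, which is the $(+1)$-eigenspace of $d_x\beta$. It vanishes on the $(-1)$-eigenspace because $f\circ\beta=f$.

Thus $x$ is a critical point of $f$, and its Hessian is nonnegative on $T_xL=T_xM^\beta$. By Lemma 1, $x$ is a local minimum of $f$. By Lemma 2, it minimizes $F$ on $M$. In other words,
$$\operatorname{dist}(a,\varphi(L))=\operatorname{dist}(a,\Delta).$$
This holds for all $a\in A^\circ$, and by continuity for all $a\in A$. Taking $a\in\Delta$ shows that $\Delta$ is contained in the compact set $\varphi(L)$. The reverse inclusion is trivial. $\square$

## 6. Proof of part (b)

Part (b) could be quoted from [AMM], but it also follows quickly from the two lemmas.

*Step 1: a finite family of affine subspaces.* Let $\mathfrak t_x=\{\eta\in\mathfrak t:\eta_M(x)=0\}$. For $x\in Y$ put $S_x=\varphi(x)+\mathfrak t_x^\perp$, with the orthogonal complement taken in $\mathfrak t$. We claim that only finitely many subspaces $S_x$ occur.

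By compactness it suffices to check this near a point $x_0\in Y$. Choose any $a\in A^\circ$. Take a coordinate ball in $X$, centred at $x_0$, on which the stabilizer of $x_0$ in $T$ acts linearly. Shrink it so that $\mathfrak t_x\subset\mathfrak t_{x_0}$ throughout. On this ball $\mathfrak t_x$ is an intersection of kernels of weights, so it takes finitely many values. Moreover, for $\eta\in\mathfrak t_x$ the field $\eta_M$ vanishes on the segment from $x_0$ to $x$. By (4), $\zeta(x)-\zeta(x_0)$ is orthogonal to $\mathfrak t_x$. For $x\in Y$ this says that $S_x=\varphi(x_0)+\mathfrak t_x^\perp$, which proves the claim.

Let $\pi_1,\dots,\pi_m$ be the orthogonal projections of $\mathfrak t$ onto the distinct subspaces $S_x$. They do not depend on $a$.

*Step 2: nearest points are unique.* Let $a\in A^\circ$, and let $\varphi(x)$, with $x\in Y$, be a point of $\Delta$ nearest to $a$. By (1), $x$ minimizes $f$. So $\varphi(x)-a\in\mathfrak t_x$ by Lemma 1, which means that $\varphi(x)$ is the projection of $a$ onto $S_x$.

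The set of nearest points is thus contained in $\{\pi_1(a),\dots,\pi_m(a)\}$. It equals $\varphi(M_{\min F})$, which is connected by Lemma 2. So it is a single point $p(a)$. By uniqueness and compactness of $\Delta$, the map $p:A^\circ\to\Delta$ is continuous.

*Step 3: conclusion.* For each $i\ne j$, choose an affine hyperplane containing $\{\pi_i=\pi_j\}$. These hyperplanes cut $A^\circ$ into finitely many open convex cells. By continuity, $p$ equals a single $\pi_i$ on each cell. Hence $p$ is 1-Lipschitz, and extends to a 1-Lipschitz map $p:A\to\Delta$ that is affine on the closure of each cell. Since $|p(a)-a|=\operatorname{dist}(a,\Delta)$, this map fixes $\Delta$ pointwise. So $\Delta=p(A)$ is a finite union of convex polytopes.

Let $\lambda$ lie on the segment joining $\lambda_0,\lambda_1\in\Delta$. Then $|p(\lambda)-\lambda_i|\le|\lambda-\lambda_i|$ for $i=0,1$. In a Euclidean space this forces $\lambda=p(\lambda)\in\Delta$. So $\Delta$ is convex. It is therefore the convex hull of the finitely many vertices of the polytopes above. $\square$
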